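\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ns}{\mathrm{ns}}
\DeclareMathOperator{\Pic}{Pic}

\title[Halphen's Theorem]{Halphen's Theorem over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that every curve of genus $g \ge 2$ over $\FF_q$ has a nonspecial very
  ample divisor of each degree $d \ge g + 5\log_q g + 20$, and that a
  logarithmic term is unavoidable. We also show that, outside finitely many
  pairs $(q,g)$, every such curve has a plane model of degree at most $g+2$,
  which is optimal.
\end{abstract}

\maketitle


\section{Introduction}

Let $C$ be a curve of genus $g \ge 2$. By Riemann--Roch, any divisor of degree
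at least $2g+1$ embeds $C$ in a projective space. Over an algebraically closed
field, Halphen's theorem \cite[IV.6.1]{Hartshorne} cuts this bound in half: $C$
has a nonspecial very ample divisor of degree $d$ if and only if
\[
  d \ge g + 3.
\]
The proof is a dimension count, which places the unsuitable divisor classes in a
proper closed subset of the Picard variety. Over a finite field such a subset
may contain every rational point, and one is led to ask:
\begin{quote}
\textit{How much of Halphen's theorem survives if the curve and the divisor must
  both be defined over $\FF_q$?}
\end{quote}

Several neighboring questions have been studied. F.~K.~Schmidt's theorem that a
curve over $\FF_q$ has a divisor of degree~1 yields a map to $\PP^1$ of degree at
most $g+1$, and this bound is lowered to $g$ for $g \ge 5$ in \cite{FGH}.
Nonspecial divisors of degree close to $g$ are produced in \cite{NX,BL,BRR}, and
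Widmer \cite{Widmer} found generators of small height for extensions of function
fields. Poonen's closed point sieve \cite{Poonen_Bertini} can be used to decide
which projective spaces contain a given curve \cite{Poonen_sieve}, but it lets
the degree tend to infinity. For the degree of an embedding, we know of no
general bound in the literature better than $2g+1$, or $2g-2$ if $C$ is not
hyperelliptic. The difficulty is that very ampleness is a condition on pairs of
\textit{geometric} points. These may be defined only over large extensions of
$\FF_q$, where a count of rational effective divisors does not see them.

The \textbf{embedding degree} of $C$ is the least degree of a very ample divisor
on $C$, and its \textbf{nonspecial embedding degree} is the least degree of a
nonspecial one. Its \textbf{plane degree} is the least degree of a plane curve,
possibly singular, that is birational to $C$ over the ground field. Write
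$E_q(g)$, $E_q^{\ns}(g)$, and $P_q(g)$ for the maxima of these three invariants
over all curves of genus $g$ over $\FF_q$. Hyperelliptic curves show that $E_q(g)
\ge g+3$ and $P_q(g) \ge g+2$ (Proposition~\ref{prop:hyperelliptic}).
Table~\ref{tab:summary} compares our results with the classical values.

\begin{table}[ht]
  \begin{tabular}{c|c|c|c}
    Invariant & Over $\bar \FF_q$ & Over $\FF_q$ & Reference \\
    \hline \hline
    Plane degree & $g+2$ & $g+2$ & Theorem~\ref{thm:plane} \\
    \hline
    Embedding degree & $g+3$ & $g + O(\log g)$ & Theorem~\ref{thm:main} \\
    \hline
    Nonspecial embedding degree & $g+3$ & $g + \Theta(\log g)$ &
    Theorem~\ref{thm:order} \\
  \end{tabular}
  \medskip
  \caption{Largest values on curves of genus $g$, for $q$ fixed and $g$ large.}
  \label{tab:summary}
\end{table}

\begin{theorem}
  \label{thm:main}
  Let $C$ be a curve of genus $g \ge 2$ over $\FF_q$. Then $C$ has a nonspecial
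  very ample divisor of every degree
  \[
    d \ge g + 5 \log_q g + 20.
  \]
  If $q \ge 128 g^3$, then it has one of every degree $d \ge g+3$.
\end{theorem}

In particular, $E_q(g)/g \to 1$ as $g \to \infty$, uniformly in $q$. The
logarithm is not an artifact of the proof. Over each fixed finite field,
Halphen's theorem fails by an unbounded amount:

\begin{theorem}
  \label{thm:order}
  For each $q$ there is a constant $b_q$ such that, for all $g \ge 2$,
  \[
    \log_q g - b_q \le E_q^{\ns}(g) - g < 5\log_q g + 21.
  \]
\end{theorem}

If singularities are allowed, then the classical bound holds with no loss, even
over $\FF_2$:

\begin{theorem}
  \label{thm:plane}
  There is an absolute constant $g_0$ such that $P_q(g) = g+2$ whenever $g \ge
  g_0$, and whenever $g \ge 2$ and $q \ge 256g^2$.
\end{theorem}

Two questions are left open. We do not determine the best coefficient of $\log_q
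g$ in Theorem~\ref{thm:order}. Our lower bound also says nothing about special
divisors, so we do not know whether $E_q(g) - g$ is bounded.

To prove Theorem~\ref{thm:main}, we start with a nonspecial divisor $D$ and look
at the closed subset of $C \times C$ consisting of the pairs that $D$ fails to
separate. This subset has few irreducible components, and each of them is
destroyed when we add to $D$ any place outside a short list. Places of degree
$O(\log g)$ are numerous enough to avoid all of the lists. Adding one place at a
time while controlling a Riemann--Roch space is a familiar device; see
\cite{Randriambololona}, for example. Here we apply it to a whole algebraic
family of such spaces at once. The method also shows that almost every divisor
class of slightly larger degree is very ample, and it separates any fixed number
of points (Theorem~\ref{thm:higher}).

Section~\ref{sec:general} collects the known facts about divisors that we
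require. The geometric part of the argument is in Section~\ref{sec:locus}, and
Theorems~\ref{thm:main} and~\ref{thm:order} are deduced in
Section~\ref{sec:ample}. Plane models are treated in Section~\ref{sec:plane} by a
different method, which uses Vinogradov's three primes theorem.

All curves are smooth, projective, and geometrically irreducible, except that
plane models may be singular. We write $\bar C$ for the base change of $C$ to
$\bar \FF_q$. Divisors on $C$ are defined over $\FF_q$, and a \textbf{place} is a
closed point of $C$. Let $K$ be a canonical divisor. For a divisor $D$ on $C$ or
on $\bar C$, we set $\ell(D) = \dim L(D)$ and $i(D) = \ell(K-D)$, and we call $D$
\textbf{nonspecial} if $i(D) = 0$. Neither number changes under extension of the
ground field.


\section{Generalities on special divisors}
\label{sec:general}

From here on, $C$ denotes a curve of genus $g \ge 2$ over $\FF_q$. By Schmidt's
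theorem \cite[Cor.~5.1.11]{Stichtenoth}, the number $h$ of divisor classes of
degree $d$ on $C$ is positive and independent of $d$. None of the three
statements in this section is new.

\begin{proposition}
  \label{prop:places}
  If $q^a \ge 256 g^2$, then $C$ has more than $q^a/(2a)$ places of degree~$a$.
\end{proposition}

\begin{proof}
  The Weil bound implies that the number of such places differs from $q^a/a$ by
  less than $(2+7g)q^{a/2}/a$ \cite[Cor.~5.2.10]{Stichtenoth}. Under our
  hypothesis, $2 + 7g \le 8g \le q^{a/2}/2$.
\end{proof}

The next estimate is due to Niederreiter and Xing \cite{NX}.

\begin{proposition}
  \label{prop:special}
  Let $m \ge 1$. Among the divisor classes of degree $g-1+m$ on $C$, the
  proportion of special ones is at most
  \[
    \frac{q^{-m/2}}{2(\sqrt q - 1)^2}.
  \]
\end{proposition}

\begin{proof}
  Let $A_n$ be the number of effective divisors of degree $n$, and write
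  \[
    \sum_{n \ge 0} A_n t^n = \frac{L_C(t)}{(1-t)(1-qt)}.
  \]
  Summing Riemann--Roch over the classes of degree $n \ge g$ gives
  \[
    A_n = q^{n+1-g}A_{2g-2-n} + h\,\frac{q^{n+1-g}-1}{q-1}.
  \]
  We therefore have an identity of rational functions
  \[
    A_{g-1}t^{g-1} + \sum_{n=0}^{g-2} A_n\left(t^n + q^{g-1-n}t^{2g-2-n}\right)
    = \frac{L_C(t) - h t^g}{(1-t)(1-qt)}.
  \]
  Evaluate it at $t = q^{-1/2}$. The Riemann hypothesis and the functional
  equation give $L_C(q^{-1/2}) \ge 0$, so for $n \le g-2$ we obtain
  \[
    2A_n q^{-n/2} \le \frac{h\,q^{-(g-1)/2}}{(\sqrt q - 1)^2}.
  \]
  A class $D$ of degree $g-1+m$ is special exactly when $K-D$ contains an
  effective divisor, so at most $A_{g-1-m}$ classes are special.
\end{proof}

\begin{proposition}
  \label{prop:hyperelliptic}
  For all $q$ and all $g \ge 2$, we have $P_q(g) \ge g+2$ and $E_q(g) \ge g+3$.
\end{proposition}

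\begin{proof}
  Let $C$ be the hyperelliptic curve $y^2 = f(x)$ with $f$ squarefree of degree
  $2g+1$ if $q$ is odd, and $y^2 + y = x^{2g+1}$ if $q$ is even. If $D$ is
  special, then multiplication by a suitable function embeds $L(D)$ in $L(K)$, so
  all ratios of elements of $L(D)$ lie in $\FF_q(x)$. Hence a divisor $D$ that
  defines a birational map onto its image is nonspecial, and $\deg D = g - 1 +
  \ell(D)$. For a plane model we need $\ell(D) \ge 3$. For an embedding we need
  $\ell(D) \ge 4$, since a smooth plane curve of genus at least~2 is not
  hyperelliptic.
\end{proof}


\section{The locus of dependent points}
\label{sec:locus}

Fix an integer $s \ge 2$ and put $X = \bar C^s$. For $x = (x_1,\ldots,x_s) \in X$,
write $[x]$ for the divisor $x_1 + \cdots + x_s$. Given a divisor $D$, define
\[
  Z_s(D) = \{x \in X \ : \ i(D - [x]) > 0\}.
\]
This set is closed by semicontinuity, and it depends only on the class of $D$. If
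$E$ is effective, then $Z_s(D+E) \subset Z_s(D)$.

We say that $D$ \textbf{separates $s$ points} if $\ell(D-[x]) = \ell(D) - s$ for
all $x \in X$. (Such a divisor is also called $(s-1)$-very ample.) A divisor is
very ample if and only if it separates 2 points \cite[IV.3.1]{Hartshorne}.

\begin{lemma}
  \label{lem:basic}
  Suppose that $\deg D \ge g-1+s$.
  \begin{enumerate}
  \item $Z_s(D) \ne X$ if and only if $D$ is nonspecial.
  \item $Z_s(D) = \varnothing$ if and only if $D$ is nonspecial and separates $s$
    points.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $i(D-[x]) \ge i(D)$, a special divisor has $Z_s(D) = X$. If $D$ is
  nonspecial, then $\ell(D) \ge s$, and Riemann--Roch gives
  \[
    i(D-[x]) = \ell(D-[x]) - (\ell(D) - s).
  \]
  This proves (2). For (1), choose each $x_j$ in turn outside the base locus of
  $|D - x_1 - \cdots - x_{j-1}|$. Then $x \notin Z_s(D)$.
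\end{proof}

\begin{lemma}
  \label{lem:generic}
  If $Z_s(D) \ne X$, then each irreducible component $T$ of $Z_s(D)$ contains a
  point $x$ with $i(D-[x]) = 1$.
\end{lemma}

\begin{proof}
  Suppose that $i(D-[x]) \ge 2$ for all $x \in T$. Let $T_j$ be the set of points
  of $X$ that agree with some point of $T$ away from the $j$-th coordinate. It is
  the product of $\bar C$ with a projection of $T$, so it is closed and
  irreducible. Changing one coordinate of $x$ lowers $i(D-[x])$ by at most~1, and
  therefore $T \subset T_j \subset Z_s(D)$. As $T$ is a component, $T = T_j$. This
  holds for every $j$, so $T = X$, a contradiction.
\end{proof}

We bound the number of components by the standard argument for the refined
B\'ezout inequality \cite[Ex.~12.3.1]{Fulton}, with theta divisors in the role of
hypersurfaces.

\begin{lemma}
  \label{lem:bezout}
  Suppose that $\deg D \ge g-1+s$, and let $0 \le c \le s$. Then $Z_s(D)$ has at
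  most $s!\,(sg)^c$ irreducible components of codimension~$c$ in $X$.
\end{lemma}

\begin{proof}
  Let $F_j$ be the numerical class of a fiber of the $j$-th projection $X \to
  \bar C$, and put $F = F_1 + \cdots + F_s$. Then $F$ is ample and $F^s = s!$. For
  an irreducible subvariety $T \subset X$, the number $\deg T = F^{\dim T} \cdot T$
  is a positive integer.

  Let $J$ be the Jacobian of $\bar C$, let $\Theta$ be a theta divisor on $J$, and
  let $\alpha_j : X \to J$ be the $j$-th projection followed by a fixed
  Abel--Jacobi map. Since $\Theta$ has degree $g$ on $\bar C$, we have
  $\alpha_j^*\Theta \equiv gF_j$. Put $\theta = (\alpha_1 + \cdots +
  \alpha_s)^*\Theta$. By the theorem of the cube, the numerical class of
  $\alpha^*\Theta$ is a quadratic form in $\alpha$. Consequently,
  \[
    \theta + \sum_{j < k} (\alpha_j - \alpha_k)^*\Theta
    \equiv s \sum_j \alpha_j^*\Theta \equiv sg\,F.
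  \]
  As $\Theta$ is ample, the class $sgF - \theta$ is nef.

  Next put $t = \deg D - (g-1+s) \ge 0$. We claim that
  \begin{equation}
    \label{eq:intersection}
    Z_s(D) = \bigcap_E Z_s(D-E),
  \end{equation}
  where $E$ runs over the effective divisors of degree $t$ on $\bar C$. One
  inclusion is clear. If $x \notin Z_s(D)$, then $\ell(D-[x]) = t$, so a general
  $E$ satisfies $\ell(D-[x]-E) = 0$. The divisor $D-[x]-E$ has degree $g-1$, so it
  is nonspecial, which proves the claim. Each $Z_s(D-E)$ is the preimage of the
  theta divisor of $\Pic^{g-1}(\bar C)$ under $x \mapsto D-E-[x]$. Translation and
  inversion preserve the numerical class of $\Theta$. Hence $Z_s(D-E)$ is either
  $X$ or the support of an effective divisor of class~$\theta$.

  We now construct, for $c = 0, \ldots, s$, a finite set $\mathcal{T}_c$ of
  irreducible subvarieties of codimension~$c$ with two properties:
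  \begin{itemize}
  \item every component of $Z_s(D)$ of codimension at least $c$ lies in a member
    of $\mathcal{T}_c$;
  \item the degrees of the members of $\mathcal{T}_c$ sum to at most
    $s!\,(sg)^c$.
  \end{itemize}
  Take $\mathcal{T}_0 = \{X\}$. Given $\mathcal{T}_c$ with $c < s$, discard the
  members that lie in $Z_s(D)$, as they cannot contain a component of larger
  codimension. For each remaining member $T$, use \eqref{eq:intersection} to choose
  $E$ with $T \not\subset Z_s(D-E)$, and put the components of $T \cap Z_s(D-E)$
  into $\mathcal{T}_{c+1}$. Their degrees sum to at most
  \[
    \theta \cdot F^{s-c-1} \cdot T \le sg\, F^{s-c} \cdot T = sg \deg T.
  \]
  This completes the construction. Every component of codimension $c$ belongs to
  $\mathcal{T}_c$, and the lemma follows.
\end{proof}

\begin{proposition}
  \label{prop:step}
  Let $D$ be a divisor on $C$ of degree at least $g-1+s$, and let $1 \le c \le s$.
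  Suppose that every component of $Z_s(D)$ has codimension at least $c$. Then for
  all but at most
  \[
    \frac{s!\,s^c g^{c+1}}{a}
  \]
  places $P$ of degree $a$, every component of $Z_s(D+P)$ has codimension at least
  $c+1$. (For $c = s$, this means that $Z_s(D+P)$ is empty.)
\end{proposition}

\begin{proof}
  For each component $T$ of $Z_s(D)$ of codimension $c$, Lemma~\ref{lem:generic}
  provides a point $x_T \in T$ such that $|K - D + [x_T]|$ consists of a single
  divisor $R_T$ on $\bar C$. It has degree $2g-2-\deg D + s < g$. View a place $P$
  as a divisor on $\bar C$. Then $x_T \in Z_s(D+P)$ if and only if $P \le R_T$.
  Distinct places have disjoint supports, so for a given $T$ this occurs for at
  most $g/a$ places of degree $a$. By Lemma~\ref{lem:bezout}, the number of places
  for which it occurs for some $T$ is at most the stated bound.

  For any other place $P$ of degree $a$, the closed set $Z_s(D+P)$ lies in $Z_s(D)$
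  and contains none of its components of codimension $c$.
\end{proof}

Note that neither $T$ nor $R_T$ needs to be defined over $\FF_q$. This is what
allows us to handle points of large degree.


\section{Very ample divisors}
\label{sec:ample}

\subsection{Upper bounds}

All of our upper bounds for embeddings come from the following estimate.

\begin{proposition}
  \label{prop:sieve}
  Let $0 \le j \le s$ and $m \ge s$, and let $a_1, \ldots, a_j$ be integers with
  $q^{a_c} \ge 256g^2$ for each $c$. Among the divisor classes $D$ on $C$ of degree
  \[
    d = g - 1 + m + a_1 + \cdots + a_j,
  \]
  the proportion for which $Z_s(D)$ has a component of codimension at most $j$ is
  bounded by
  \begin{equation}
    \label{eq:sieve}
    \frac{q^{-m/2}}{2(\sqrt q - 1)^2}
    + \sum_{c=1}^j \frac{2\,s!\,s^c g^{c+1}}{q^{a_c}}.
  \end{equation}
\end{proposition}

\begin{proof}
  Choose a class $D_0$ of degree $g-1+m$ and places $P_1, \ldots, P_j$ of degrees
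  $a_1, \ldots, a_j$, uniformly and independently at random. Put $D_c = D_0 + P_1 +
  \cdots + P_c$. Then $D_j$ is uniformly distributed among the classes of
  degree~$d$.

  Call step $c$ successful if every component of $Z_s(D_c)$ has codimension at
  least $c+1$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:special}, the
  probability that step~0 fails is at most the first term of \eqref{eq:sieve}. Now
  let $c \ge 1$, and condition on any choice of $D_0, P_1, \ldots, P_{c-1}$ for which
  step $c-1$ is successful. By Propositions~\ref{prop:step} and~\ref{prop:places},
  step $c$ fails with probability at most $2\,s!\,s^c g^{c+1}q^{-a_c}$. Summing over
  the first step that fails gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We apply Proposition~\ref{prop:sieve} with $s = j = 2$ and
  \[
    a_1 = \lceil \log_q (256g^2) \rceil, \qquad
    a_2 = \lceil \log_q (128g^3) \rceil, \qquad
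    m = d - (g-1) - a_1 - a_2.
  \]
  Since $g \ge 2$, we have $q^{a_2} \ge 256g^2$. The sum over $c$ in
  \eqref{eq:sieve} is
  \[
    \frac{8g^2}{q^{a_1}} + \frac{16g^3}{q^{a_2}} \le \frac{1}{32} + \frac{1}{8}
    < \frac14.
  \]
  By Lemma~\ref{lem:basic}, it remains to check that $m \ge 2$ and that the first
  term of \eqref{eq:sieve} is less than $3/4$.

  We have $a_1 + a_2 < 5\log_q g + 17$. If $d \ge g + 5\log_q g + 20$, it follows that
  $m \ge 4$. The first term decreases with $q$ and with $m$, so it is at most
  $1/\big(8(\sqrt 2 - 1)^2\big) < 3/4$.

  If $q \ge 128g^3$, then $a_1 = a_2 = 1$, and $d \ge g+3$ gives $m \ge 2$. Here $q
  \ge 1024$, so the first term is less than $1/1024$.
\end{proof}

A little more room in the degree makes almost every class work, for any fixed
number of points.

\begin{theorem}
  \label{thm:higher}
  For each $s \ge 2$ there is a constant $t_s$, independent of $q$ and $C$, with
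  the following property. Let $u \ge 0$ be an integer, and suppose that
  \[
    d \ge g + \frac{s(s+3)}{2}\log_q g + t_s + (s+2)u.
  \]
  Then the proportion of divisor classes of degree $d$ on $C$ that are nonspecial
  and separate $s$ points is greater than $1 - q^{-u}$.
\end{theorem}

\begin{proof}
  Choose an integer $b$ with $2^b \ge \max(256,\, 4\,s!\,s^{s+1})$, and put $t_s =
  s(b+2)+6$. Apply Proposition~\ref{prop:sieve} with $j = s$ and
  \[
    a_c = \lceil (c+1)\log_q g \rceil + b + u.
  \]
  Each of the $s$ summands in \eqref{eq:sieve} is at most $q^{-u}/(2s)$. Since
  $\sum_{c=1}^s (c+1) = s(s+3)/2$, we have
  \[
    m = d - (g-1) - (a_1 + \cdots + a_s) \ge s + 7 + 2u.
  \]
  The first term of \eqref{eq:sieve} is therefore at most $3q^{-m/2} < q^{-u}/2$.
  Now use Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Lower bounds}

A nonspecial divisor of degree $d$ maps $C$ to $\PP^{d-g}$, and this space must
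have room for the rational points of $C$. That observation accounts for the
logarithm.

\begin{theorem}
  \label{thm:lower}
  Fix $q$ and $s \ge 2$. There is a constant $b$ such that, for every $g \ge 2$,
  some curve of genus $g$ over $\FF_q$ has the following property: each nonspecial
  divisor on it that separates $s$ points has degree at least
  \[
    g + \lfloor s/2 \rfloor \log_q g - b.
  \]
\end{theorem}

\begin{proof}
  Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve \cite{EHKPWZ} proved that
  there is a constant $c_q > 0$ such that, for every $g$, some curve $C$ of genus
  $g$ over $\FF_q$ has $N \ge c_q g$ rational points. A nonspecial divisor has
  degree at least $g-1$, so after enlarging $b$ we may assume that $g$ is large. In
  particular, $N \ge s$.

  Let $D$ be a nonspecial divisor of degree $d$ on $C$ that separates $s$ points.
  The rational points of $C$ map to $\PP^{d-g}(\FF_q)$. Lift their images to
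  vectors $v_1, \ldots, v_N \in \FF_q^{d-g+1}$. Any $s$ of these vectors are linearly
  independent. With $r = \lfloor s/2 \rfloor$, the sums of the $r$-element subsets
  are therefore distinct, and so
  \[
    q^{d-g+1} \ge \binom{N}{r} \ge \left(\frac{c_q g}{r}\right)^r. \qedhere
  \]
\end{proof}

Theorem~\ref{thm:order} follows from the case $s = 2$ together with
Theorem~\ref{thm:main}.


\section{Plane models}
\label{sec:plane}

When $q$ is small, $C$ may have no place of small degree, and then the method of
Section~\ref{sec:ample} cannot reach degree $g+2$. We instead build a divisor of
degree $g+2$ from places whose degrees prevent any part of it from being pulled
back from another plane curve.

Call a finite sequence of primes \textbf{dissociated} if no two disjoint nonempty
subsequences have the same sum. The terms of such a sequence are distinct.

\begin{proposition}
  \label{prop:birational}
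  Let $D = P_1 + \cdots + P_r$ be a sum of places of $C$ whose degrees $a_1, \ldots,
  a_r$ form a dissociated sequence of primes. If $1, x, y \in L(D)$ are linearly
  independent, then the morphism $\varphi = (1:x:y) : C \to \PP^2$ is birational
  onto a plane curve of degree at most $\deg D$.
\end{proposition}

\begin{proof}
  Let $\Gamma$ be the normalization of $\varphi(C)$, and let $e$ be the degree of
  the induced morphism $\pi : C \to \Gamma$. Let $H$ be the divisor cut out on
  $\Gamma$ by the line at infinity. Its degree is the degree of $\varphi(C)$, which
  is at least~2 by linear independence. The divisor $\pi^*H$ is the least upper
  bound of the polar divisors of $x$ and $y$, so $\pi^*H \le D$. Hence $\deg H \le
  \deg D$. Moreover, $H$ is reduced, and the divisors $\pi^*Q$, for $Q$ a place in
  $H$, are disjoint nonempty partial sums of $D$.

  Suppose that some place $Q$ in $H$ has degree greater than~1. The degree of $Q$
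  divides the degree of each place above it, and the $a_i$ are distinct primes.
  Thus $\pi^*Q = P_i$ for a single $i$, and $\deg Q = a_i$. As $\deg \pi^*Q = e \deg
  Q$, we conclude that $e = 1$.

  Otherwise, $H$ contains two distinct places of degree~1. Their pullbacks are
  disjoint nonempty partial sums of $D$ of the same degree $e$. This is impossible
  because the $a_i$ are dissociated.
\end{proof}

\begin{lemma}
  \label{lem:primes}
  Every sufficiently large integer $n$ is the sum of a dissociated sequence of
  three or four primes, each of which is at least $\sqrt n$.
\end{lemma}

\begin{proof}
  If $n$ is even, choose an odd prime $a_4$ with $\sqrt n \le a_4 \le 4\sqrt n$ and
  put $n' = n - a_4$. If $n$ is odd, put $n' = n$ and omit $a_4$ from what follows.
  By Vinogradov's theorem \cite[Ch.~26]{Davenport}, the odd integer $n'$ has at least
  $\kappa n^2/(\log n)^3$ representations as a sum $a_1 + a_2 + a_3$ of primes, where
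  $\kappa > 0$ is absolute. At most $3n^{3/2}$ of them have a term smaller than $\sqrt
  n$.

  A sequence that is not dissociated satisfies a relation $\sum \varepsilon_i a_i =
  0$ with coefficients $\varepsilon_i \in \{0, \pm 1\}$ that are not all zero. We
  cannot have $\varepsilon_1 = \varepsilon_2 = \varepsilon_3$, since $n' > a_4$. Thus
  each relation, together with $a_1 + a_2 + a_3 = n'$, confines $(a_1,a_2,a_3)$ to a
  line, and so it excludes at most $n$ representations. There are fewer than $3^4$
  relations. For large $n$, some representation remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
  Proposition~\ref{prop:hyperelliptic} gives $P_q(g) \ge g+2$. For the reverse
  inequality, let $C$ be any curve of genus $g$ over $\FF_q$.

  Choose $g_0$ so that, for $g \ge g_0$, Lemma~\ref{lem:primes} applies to $n = g+2$
  and $2^{\sqrt{g+2}} \ge 256g^2$. For such $g$, write $g + 2 = a_1 + \cdots + a_r$ as
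  in that lemma. By Proposition~\ref{prop:places}, there is a place $P_i$ of degree
  $a_i$ for each $i$, whatever the value of $q$. The divisor $D = P_1 + \cdots + P_r$
  has $\ell(D) \ge 3$ by Riemann--Roch, and $1 \in L(D)$.
  Proposition~\ref{prop:birational} now supplies a plane model of degree at most
  $g+2$.

  Suppose instead that $q \ge 256g^2$. Apply Proposition~\ref{prop:sieve} with $s = m
  = 2$ and $j = a_1 = 1$. The bound \eqref{eq:sieve} is less than $1/1024 + 1/32$, so
  $C$ has a divisor $D$ of degree $g+2$ for which $Z_2(D)$ is finite. By
  Lemma~\ref{lem:basic}, $D$ is nonspecial, and hence $\ell(D) = 3$. A base point $x$
  of $|D|$ would give $\{x\} \times \bar C \subset Z_2(D)$, so $|D|$ defines a
  morphism $\varphi : C \to \PP^2$. For all but finitely many $x \in \bar C$, we have
  $\ell(D - x - y) = 1$ for every $y \in \bar C$, including $y = x$. For such an $x$,
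  the fiber of $\varphi$ through $x$ is the reduced point $x$. Therefore $\varphi$ is
  birational onto a plane curve of degree $g+2$.
\end{proof}


\end{document}
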